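\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{fact}[theorem]{Fact}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\def\Q{\mathbf{Q}}
\def\C{\mathbf{C}}
\def\Z{\mathbf{Z}}
\def\F{\mathbf{F}}
\def\P{\mathbf{P}}
\def\E{\mathbf{E}}
\def\OO{\mathcal{O}}
\def\PP{\mathcal{P}}
\def\M{\operatorname{M}}
\def\Gal{\operatorname{Gal}}
\def\Li{\operatorname{Li}}
\def\im{\operatorname{im}}

\begin{document}

\title[The Galois group of a random matrix]
{The Galois group of a random matrix:\\ a short proof of Eberhard's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\phi$ be the characteristic polynomial of an $n\times n$ matrix with
independent entries from a fixed nontrivial finitely supported law on $\Z$.
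Under the extended Riemann hypothesis, Eberhard proved that $\phi$ is
irreducible with probability $1-O(e^{-cn})$ and that $\Gal(\phi)\geq A_n$ with
probability $1-O(e^{-c\sqrt n})$. We give a short proof, which yields
$1-O(e^{-cn})$ for both conclusions.
\end{abstract}

\maketitle

\section{Introduction}

Take a probability measure $\mu$ on $\Z\cap[-H,H]$ whose atoms all have mass at
most $1-\alpha$, where $\alpha>0$. Write $M\sim\M_n(\mu)$ for an $n\times n$
matrix with independent entries of law $\mu$, and put $\phi(t)=\det(t-M)$.
Babai and Vu--Wood conjectured that $\phi$ is irreducible with probability
tending to $1$ (see \cite[Conjecture~11.1]{Vu}). Eberhard
\cite[Theorem~1.3]{Ebe} proved this assuming the extended Riemann hypothesis
(ERH), that is, the Riemann hypothesis for all Dedekind zeta functions. He
bounded the probability of reducibility by $O(e^{-cn})$, and the probability
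that $\Gal(\phi)$ does not contain $A_n$ by $O(e^{-c\sqrt n})$. Ferber, Jain,
Sah, and Sawhney \cite{FJSS} later proved irreducibility for symmetric matrices,
also under ERH.

This note gives a simpler proof of Eberhard's theorem, in the following
stronger form.

\begin{theorem}\label{main}
Assume \textup{ERH}. Then
\[
  \P\bigl(\phi\text{ is irreducible and }\Gal(\phi)\geq A_n\bigr)=1-O(e^{-cn}),
\]
where $c>0$ and the implicit constant depend only on $H$ and $\alpha$.
\end{theorem}

Besides the better bound for the Galois group, the constants no longer depend on
the mean of $\mu$. We do not revisit the separate result of \cite{Ebe} on
measures that are uniform modulo a product of four primes.

\subsection{Method}

Like \cite{Ebe}, we use the strategy of Breuillard and Varj\'u \cite{BV}: the
prime ideal theorem turns a count of tuples of roots modulo large primes into a
count of Galois orbits on tuples of complex roots. Our tuples may repeat a root
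as often as its multiplicity allows. A single count then detects both repeated
roots and failure of multiple transitivity. This replaces the separate treatment
of proper powers in \cite{Ebe}, which relies on the simple spectrum theorem of
Luh and O'Rourke \cite{LOR} and on a perturbation argument.

\subsection{The local problem}

All the probability is contained in one unconditional estimate.

\begin{theorem}\label{local}
There is $c_0=c_0(H,\alpha)>0$ such that the following holds for large $n$. Let
$m\geq1$, let $p$ be a prime with $n\leq p\leq\exp(c_0n/m^2)$, and let
$\lambda_1,\dots,\lambda_m\in\F_p$, not necessarily distinct. Then
\[
  \P\bigl((t-\lambda_1)\cdots(t-\lambda_m)\text{ divides }\phi\bmod p\bigr)
  \leq\frac{1+O(e^{-c_0n})}{(p-1)^m}.
\]
\end{theorem}

The corresponding estimates are the bulk of \cite{Ebe}. There, following Maples
\cite{Map}, subspaces are divided into four types. The analysis is carried out
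once for a single eigenvalue and again, with a decoupling argument, for the
dependent matrices $M-\lambda_1,\dots,M-\lambda_m$.

We never study these matrices jointly. Instead we count the solutions $U$ of
$MU=U\Lambda$, where $\Lambda$ is triangular. Taking absolute values of Fourier
coefficients removes $\Lambda$ and replaces $M$ by a lazy matrix $N$, whose
entries are usually zero. For fixed $p$, counts of this kind are standard in
Wood's moment method \cite{Woo}; see Cheong--Yu \cite{CY} and Shen \cite{She}.
The observation that lets $p$ be exponentially large is that the troublesome
terms of the count grow exponentially when $N$ is made lazier. A crude bound
$\E|\ker N|^m\leq p^{O(m^2)}$ for the lazier matrix therefore shows that these
terms were negligible.

Comparison with a lazier vector goes back to Hal\'asz \cite{Hal} and
Kahn--Koml\'os--Szemer\'edi \cite{KKS}; see also Tao--Vu \cite{TV}. We prove the
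crude bound by the row exchange argument of \cite{KKS}, in the form that Hunter,
Kwan, Sauermann, and Sawhney \cite{HKSS} used to bound the corank over $\Q$.
Their argument needs a comparison inequality with a gain exponential in the
corank, which they derive from the Brunn--Minkowski inequality. Our substitute
over $\F_p$ is Lemma~\ref{large-gain}, which appears to be new. It comes from
Ginibre's correlation inequality \cite{Gin}, whose short proof we include.

\subsection{Dependence on CFSG and ERH}

Beyond textbook material we quote two results, both of which are also needed in
\cite{Ebe}. The first rests on the classification of finite simple groups
(CFSG).

\begin{fact}[{see \cite[Section~7.3]{DM}}]\label{six}
Every $6$-transitive subgroup of $S_n$ contains $A_n$.
\end{fact}

CFSG can be avoided at a small cost. Wielandt showed without it that a subgroup
of $S_n$ not containing $A_n$ is at most $C\log n$-transitive, for an absolute
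constant $C$ \cite[Theorem~5.5B]{DM}. Proposition~\ref{transitive} below then
gives Theorem~\ref{main} with error $O(\exp(-cn/\log^2n))$. The range of $m$ in
\cite{Ebe} falls just short of allowing this.

The second result is the effective prime ideal theorem.

\begin{fact}[{\cite{LO}, \cite[Th\'eor\`eme~4]{Ser}}]\label{PIT}
Assume ERH. If $K$ is a number field of degree $d$ and discriminant $\Delta_K$,
and $y\geq2$, then the number of prime ideals of $\OO_K$ of norm at most $y$ is
\[
  \Li(y)+O\bigl(y^{1/2}(\log|\Delta_K|+d\log y)\bigr),
\]
with an absolute implicit constant.
\end{fact}

ERH enters only here, and any fixed exponent less than $1$ would serve in place
of $1/2$. A zero-free half-plane for all Dedekind zeta functions has been
announced by Cureton and Thorner \cite{CT}; see \cite{FSW} for the resulting
prime counting estimates. We have not verified that work and do not use it.

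\subsection{Notation}

Constants $c,C>0$ and implicit constants depend only on $H$ and $\alpha$ unless
stated otherwise; in particular they never depend on $m$ or $p$. We assume
throughout that $n$ is large in terms of these constants. Orthogonal complements
in $\F_p^n$ refer to the dot product, and $\im U$ is the column space of a
matrix $U$.

\section{From the global problem to the local one}

Here we deduce Theorem~\ref{main} from Theorem~\ref{local}. Let $L\subset\C$ be
the splitting field of $\phi$ and let $G=\Gal(L/\Q)$. For $m\leq n$ define
\begin{align*}
  \Omega&=\{\omega\in\C^m:(t-\omega_1)\cdots(t-\omega_m)\text{ divides }\phi\},\\
  R(p)&=\#\{\lambda\in\F_p^m:(t-\lambda_1)\cdots(t-\lambda_m)
        \text{ divides }\phi\bmod p\},
\end{align*}
and let $\kappa\geq1$ be the number of orbits of $G$ on $\Omega$. The next lemma
holds for every integer matrix $M$ with entries in $[-H,H]$.

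\begin{lemma}[{cf.\ \cite{BV}}]\label{orbits}
Assume \textup{ERH}. Let $x\geq2$ and let $\PP$ be the set of primes in
$(x,2x]$. Then
\[
  \frac1{|\PP|}\sum_{p\in\PP}R(p)
  \geq\kappa\bigl(1-O(n^{m+3}x^{-1/2}\log^2x)\bigr).
\]
\end{lemma}

\begin{proof}
The roots of $\phi$ are algebraic integers of modulus at most $Hn$. Let $D$ be
the product of $\beta-\beta'$ over ordered pairs of unequal roots. It is a
nonzero integer with $|D|\leq(2Hn)^{n^2}$, so it has $O(n^3)$ prime factors.

Choose a representative $\omega$ of each orbit. The field $K=\Q(\omega)$ has
degree $d\leq n^m$, and has a basis consisting of monomials in
$\omega_1,\dots,\omega_m$ with exponents less than $n$. The discriminant of this
basis is a nonzero multiple of $\Delta_K$, so Hadamard's inequality gives
$|\Delta_K|\leq d^d(Hn)^{2mnd}$. Thus $\log|\Delta_K|=O(n^{m+3})$. Prime ideals
of prime norm $p$ correspond to ring homomorphisms $\sigma:\OO_K\to\F_p$, and
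there are at most $d\sqrt{2x}$ other prime ideals of norm at most $2x$. By
Fact~\ref{PIT} for $K$ and for $\Q$, the number of such $\sigma$ with $p\in\PP$
and $p\nmid D$ is therefore
\[
  |\PP|+O(n^{m+3}x^{1/2}\log x).
\]

Each $\sigma$ gives a tuple $\sigma(\omega)$ counted by $R(p)$. As
$|\PP|\geq cx/\log x$, it remains to check that for $p\nmid D$ this tuple
determines $\omega$ and $\sigma$. Fix a homomorphism
$\pi:\OO_L\to\overline{\F}_p$. The group $G$ permutes such homomorphisms
transitively, and $\sigma$ extends to one, so $\sigma$ is the restriction of
$\pi\circ g$ for some $g\in G$. Since $p\nmid D$, the map $\pi$ is injective on
the set of roots. Hence $\sigma(\omega)$ determines $g\omega$. This determines
the representative $\omega$ and the restriction $g|_K$, and so also $\sigma$.
\end{proof}

\begin{proposition}\label{transitive}
Assume \textup{ERH}, and let $2\leq m\leq n^{1/4}$. With probability
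$1-O(e^{-cn/m^2})$, the polynomial $\phi$ has $n$ distinct roots and $G$ permutes
them $m$-transitively.
\end{proposition}

\begin{proof}
Take $x=\frac12\exp(c_0n/m^2)$, so that $n^{m+3}=x^{o(1)}$. Summing
Theorem~\ref{local} over $\lambda\in\F_p^m$ gives $\E R(p)\leq1+O(m/x)$ for each
$p\in\PP$. Taking expectations in Lemma~\ref{orbits}, we get
\[
  \P(\kappa>1)\leq\E\kappa-1=O(x^{-1/3}).
\]

Suppose $\kappa=1$. If the roots are distinct, this says exactly that $G$ is
$m$-transitive. Otherwise some $\omega\in\Omega$ has $\omega_1=\omega_2$. Then
every $\omega\in\Omega$ does, so $\phi=(t-\beta)^n$. Here
$\beta=\operatorname{tr}M/n$ is a rational algebraic integer, hence an integer in
$[-H,H]$. By Theorem~\ref{local} with $m=1$ and any $p\in\PP$, the probability
that $\phi$ has such a root is $O(1/x)$.
\end{proof}

Theorem~\ref{main} follows from the case $m=6$ and Fact~\ref{six}.

\section{The local problem, part 1: comparing lazy vectors}

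Let $p$ be an odd prime and let $\chi(x)=e^{2\pi ix/p}$. For a vector $v$ over
$\F_p$ (or a scalar) define $\|v\|\geq0$ by
\[
  \|v\|^2=\sum_j\bigl(1-\cos(2\pi v_j/p)\bigr)=\frac12\sum_j|1-\chi(v_j)|^2.
\]
The second expression shows that $\|v\pm w\|\leq\|v\|+\|w\|$.

For $s>0$, let $\nu_s$ be the law modulo $p$ of the difference of two independent
Poisson variables of mean $s/2$. Its Fourier transform is $e^{-s\|x\|^2}$, and
it becomes lazier as $s$ decreases. For a subspace $V\leq\F_p^n$ and
$Y\sim\nu_s^{\otimes n}$, orthogonality of characters gives
\[
  \rho_s(V):=\P(Y\in V^\perp)=\frac1{|V|}\sum_{v\in V}e^{-s\|v\|^2}.
\]
Clearly $\rho_s(V)\leq\rho_{s/5}(V)$. We need two improvements of this
inequality.

\subsection{A constant gain}

The first applies whenever $\rho_s(V)$ is noticeably larger than its least
possible value $1/|V|$.

\begin{lemma}\label{small-gain}
For each $s>0$ there is $\gamma_s>0$, depending only on $s$, such that every
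subspace $V$ satisfies
\[
  \rho_{s/5}(V)-\rho_s(V)\geq\gamma_s\bigl(\rho_s(V)-1/|V|\bigr).
\]
\end{lemma}

\begin{proof}
Let $B=\{v\in V:\|v\|<1/2\}$ and $T=\sum_{v\in V\setminus B}e^{-s\|v\|^2}$.
Comparing the sums term by term,
\[
  |V|\bigl(\rho_{s/5}(V)-\rho_s(V)\bigr)\geq(e^{s/5}-1)T,
  \qquad
  |V|\rho_s(V)-1\leq|B|-1+T.
\]
So it is enough to show that $|B|\leq e^{7s}T$ when $B$ contains some $v\neq0$.
Repeated doubling moves a nonzero coordinate of $v$ into $[p/4,3p/4]$, so there
is a least $j$ with $\|2^jv\|\geq1$. Then $y=2^jv$ satisfies $1\leq\|y\|<2$.
Every $w\in y+B$ has $1/2<\|w\|<5/2$, and so contributes at least $e^{-7s}$ to
$T$.
\end{proof}

\subsection{A gain exponential in the dimension}

Put $\theta_s=(1+e^{-2s})/2<1$ and $\ell=\lfloor\log_2p\rfloor$. Fix a subspace
$V$ of dimension $k$, write $\langle\cdot\rangle$ for the average over $v\in V$,
and define
\[
  z_j(s)=\Bigl\langle\exp\Bigl(-s\sum_{i=0}^{j-1}\|2^iv\|^2\Bigr)\Bigr\rangle
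  \qquad(j\geq0).
\]
This is the probability that $Y_0+2Y_1+\dots+2^{j-1}Y_{j-1}\in V^\perp$, for
independent $Y_i\sim\nu_s^{\otimes n}$. We will show that $z_\ell$ is small, and
that among the steps from $z_1$ onwards the first drops by the largest factor.
A similar iteration is used for sums of dilates, for instance in \cite{KL}.

\begin{lemma}\label{riesz}
For $j\leq\ell$ we have $z_j(s)\leq\theta_s^{jk}$. In particular
\textup{(}as in Odlyzko's lemma \cite{Odl}\textup{)},
\begin{equation}\label{odlyzko}
  \rho_s(V)\leq\theta_s^{\dim V}.
\end{equation}
\end{lemma}

\begin{proof}
Some $k$ coordinates of a uniform $v\in V$ are independent and uniform in
$\F_p$. Discarding the other coordinates can only increase $z_j(s)$. By
convexity, $e^{-s(1-u)}\leq\theta_s+(1-\theta_s)u$ for $|u|\leq1$. Hence
\[
  z_j(s)\leq\biggl(\frac1p\sum_{x\in\F_p}\prod_{i=0}^{j-1}
  \Bigl(\theta_s+(1-\theta_s)\frac{\chi(2^ix)+\chi(-2^ix)}2\Bigr)\biggr)^{k}.
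\]
Expand the product. Every term other than $\theta_s^j$ has a frequency
$\sum_{i<j}\varepsilon_i2^i$ with $\varepsilon_i\in\{0,\pm1\}$ not all zero. This
is a nonzero integer of modulus less than $2^j\leq p$, so the term sums to zero.
\end{proof}

Call a function on $V$ \emph{admissible} if, up to an additive constant, it has
the form $\sum_ia_i\cos(2\pi u_i\cdot v/p)$ with $a_i\geq0$ and $u_i\in\F_p^n$.
The following lemma and its proof are due to Ginibre \cite{Gin}.

\begin{lemma}\label{ginibre}
If $f,g,h$ are admissible, then
$\langle e^{f+g}\rangle\langle e^{f+h}\rangle
 \leq\langle e^f\rangle\langle e^{f+g+h}\rangle$.
\end{lemma}

\begin{proof}
The additive constants cancel, so assume they are zero. Twice the right side
minus twice the left side is the average over $v,w\in V$ of
\begin{equation}\label{duplicate}
  e^{f(v)+f(w)}\bigl(e^{g(v)}-e^{g(w)}\bigr)\bigl(e^{h(v)}-e^{h(w)}\bigr).
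\end{equation}
As $p$ is odd, we may substitute $v=x-y$, $w=x+y$ and average over $x,y\in V$.
Let $\mathcal C$ be the set of nonnegative linear combinations of functions
$F(x)F(y)$ with $F$ real. It is closed under sums and products, and its members
have nonnegative average. The addition formula for the cosine gives
$f(x\mp y)=f_0\pm f_1$ with $f_0,f_1\in\mathcal C$, and likewise for $g$ and $h$.
So \eqref{duplicate} equals
\[
  4e^{2f_0+g_0+h_0}\sinh g_1\sinh h_1.
\]
Since $\exp$ and $\sinh$ have nonnegative Taylor coefficients, this is a limit of
members of $\mathcal C$.
\end{proof}

\begin{lemma}\label{large-gain}
If $\dim V=k$, then
$\rho_s(V)\leq\theta_{s/5}^k\,\rho_{s/5}(V)^{1-1/\ell}$.
\end{lemma}

\begin{proof}
Write $z_j=z_j(s/5)$. Then $z_1=\rho_{s/5}(V)$, and $z_2\geq\rho_s(V)$ because
$\|v\|^2+\|2v\|^2\leq5\|v\|^2$. For $j\geq1$, apply Lemma~\ref{ginibre} with
\[
  f=-\frac s5\sum_{i=1}^{j-1}\|2^iv\|^2,\qquad
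  g=-\frac s5\|v\|^2,\qquad
  h=-\frac s5\|2^jv\|^2.
\]
Since $v\mapsto2v$ permutes $V$, the result is $z_j^2\leq z_{j-1}z_{j+1}$. Thus
the ratios $z_{j+1}/z_j$ are nondecreasing, and by Lemma~\ref{riesz}
\[
  (z_2/z_1)^\ell\leq z_{\ell+1}/z_1\leq z_\ell/z_1
  \leq\theta_{s/5}^{\ell k}/z_1.\qedhere
\]
\end{proof}

\section{The local problem, part 2: counting invariant subspaces}

In the next two subsections $s>0$ is arbitrary and constants depend only on $s$.

\subsection{A crude bound}

The proof of the next proposition follows \cite[Section~2]{HKSS}, with
Lemma~\ref{large-gain} as the comparison inequality.

\begin{proposition}\label{crude}
If $n\leq p\leq\exp(cn/m)$ and $N\sim\M_n(\nu_s)$, then
$\E|\ker N|^m\leq2p^{Cm^2}$.
\end{proposition}

\begin{proof}
Let $\theta=\theta_{s/5}$. Choose $c$ so that the hypothesis implies
$\theta^{n/4}\leq p^{-3m}$, and $C$ so that $\theta^{C/2}\leq2^{-9}$. We claim
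that
\begin{equation}\label{tail}
  \P(\dim\ker N=k)\leq2p^{-2mk}\qquad(k\geq Cm).
\end{equation}
This gives $\E|\ker N|^m\leq p^{Cm^2}+2\sum_{k\geq1}p^{-mk}$, which is enough.

Fix $k\geq Cm$, and let $X_1,\dots,X_n$ be the rows of $N$. Call a
$k$-dimensional subspace $V$ \emph{thin} if $\rho_s(V)\leq p^{-3m}$, and
\emph{thick} otherwise.

If $\ker N$ is a thin subspace $V$, then some $n-k$ rows span $V^\perp$ and the
other $k$ rows lie in $V^\perp$. Choosing the former rows and conditioning on
them, we get
\[
  \P(\ker N\text{ is thin})\leq\binom nkp^{-3mk}\leq p^{-2mk}.
\]

Now fix a thick $V$, and write $\rho=\rho_s(V)$ and $\rho'=\rho_{s/5}(V)$. Since
$\rho'\geq\rho>p^{-3m}$ and $p\leq4^\ell$, Lemma~\ref{large-gain} gives
\begin{equation}\label{ratio}
  \rho/\rho'\leq64^m\theta^k.
\end{equation}
Let $r=\lceil n/2\rceil$, and take $Y_1,\dots,Y_r\sim\nu_{s/5}^{\otimes n}$,
independent of each other and of $N$. Let $E_V$ be the event that they are
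linearly independent elements of $V^\perp$. By \eqref{odlyzko}, given its
predecessors, each $Y_i$ lies in their span with probability at most
$\theta^{n/2}\leq p^{-6m}\leq\rho'/2$. Hence $\P(E_V)\geq(\rho'/2)^r$.

If $\ker N=V$ and $E_V$ holds, the Steinitz exchange lemma lets us replace some
$r$ rows of $N$ by $Y_1,\dots,Y_r$ without changing the kernel. The discarded
rows also lie in $V^\perp$. Let $N'$ have rows
$Y_1,\dots,Y_r,X_{r+1},\dots,X_n$. A union bound over the set of discarded rows
gives, by independence and symmetry,
\[
  \P(\ker N=V)\,(\rho'/2)^r\leq\binom nr\rho^r\,\P(\ker N'=V).
\]
The events $\{\ker N'=V\}$ are disjoint. Using \eqref{ratio} and
$\binom nr\leq4^r$, and summing over thick $V$, we obtain
\[
  \P(\ker N\text{ is thick})\leq(8\cdot64^m\theta^k)^r
  \leq\theta^{kr/2}\leq\theta^{kn/4}\leq p^{-3mk}.
\]
This proves \eqref{tail}.
\end{proof}

\subsection{A sharp bound}

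From now on $U$ ranges over the $n\times m$ matrices of rank $m$ over $\F_p$.

\begin{proposition}\label{sharp}
If $n\leq p\leq\exp(cn/m^2)$, then
\[
  \sum_U\rho_s(\im U)^n\leq1+O(e^{-cn}).
\]
\end{proposition}

\begin{proof}
Let $\theta=\theta_s$. The sum is $p^{-mn}\sum_US(U)^n$, where
\[
  S(U)=p^m\rho_s(\im U)=1+\sum_{\xi\in\F_p^m\setminus\{0\}}e^{-s\|U\xi\|^2}.
\]
A uniformly random $n\times m$ matrix sends each $\xi\neq0$ to a uniformly random
vector. So, by \eqref{odlyzko},
\[
  p^{-mn}\sum_U(S(U)-1)\leq p^m\rho_s(\F_p^n)\leq p^m\theta^n.
\]
If $S(U)\leq\theta^{-1/2}$, then $S(U)^n\leq1+n\theta^{-n/2}(S(U)-1)$. These $U$
therefore contribute at most $1+np^m\theta^{n/2}$.

If $S(U)>\theta^{-1/2}$, then Lemma~\ref{small-gain} gives
$\rho_{s/5}(\im U)\geq(1+\delta)\rho_s(\im U)$, where
$\delta=\gamma_s(1-\theta^{1/2})$. Let $N\sim\M_n(\nu_{s/5})$, so that
$\rho_{s/5}(\im U)^n=\P(NU=0)$. By Proposition~\ref{crude} with $s/5$ in place of
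$s$, these $U$ contribute at most
\[
  (1+\delta)^{-n}\sum_U\P(NU=0)
  \leq(1+\delta)^{-n}\,\E|\ker N|^m
  \leq2(1+\delta)^{-n}p^{Cm^2}.
\]
Since $p^{m^2}\leq e^{cn}$, both error terms are $O(e^{-cn})$ once $c$ is small
enough.
\end{proof}

\subsection{Divisors of the characteristic polynomial}

\begin{proof}[Proof of Theorem~\ref{local}]
Let $a,b$ be the two heaviest atoms of $\mu$. Then $\mu(a)\mu(b)\geq s$, where
$s=\alpha/(2H+1)^2$, and $a-b$ is invertible modulo $p$ because $p\geq n>2H$.
The Fourier transform $\widehat\mu(x)=\sum_u\mu(u)\chi(ux)$ satisfies
\[
  |\widehat\mu(x)|^2=1-\sum_{u,u'}\mu(u)\mu(u')\|(u-u')x\|^2
  \leq e^{-2s\|(a-b)x\|^2}.
\]
Hence, for a row $X$ of $M$ and any $y\in\F_p^m$, Fourier inversion gives
\[
  \P(XU=y)\leq p^{-m}\sum_{v\in\im U}\prod_{j=1}^n|\widehat\mu(v_j)|
  \leq p^{-m}\sum_{v\in\im U}e^{-s\|(a-b)v\|^2}=\rho_s(\im U).
\]
The rows are independent, so Proposition~\ref{sharp} shows that, for $c_0$ small
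enough and every $m\times m$ matrix $\Lambda$ over $\F_p$,
\begin{equation}\label{moment}
  \E\,\#\{U:MU=U\Lambda\}\leq1+O(e^{-c_0n}).
\end{equation}

Let $Z$ count the pairs $(U,\Lambda)$ such that $MU=U\Lambda$ and $\Lambda$ is
upper triangular with diagonal $(\lambda_1,\dots,\lambda_m)$. By \eqref{moment},
\[
  \E Z\leq p^{\binom m2}\bigl(1+O(e^{-c_0n})\bigr).
\]
Suppose $(t-\lambda_1)\cdots(t-\lambda_m)$ divides $\phi\bmod p$. Then there is
at least one such pair: take an eigenvector for $\lambda_1$ as the first column
of $U$, pass to the quotient by it, and continue. From one pair we get the
distinct pairs $(UT,T^{-1}\Lambda T)$, where $T$ runs over the invertible upper
triangular matrices. So $Z\geq(p-1)^mp^{\binom m2}$ on this event, and Markov's
inequality completes the proof.
\end{proof}

\end{document}
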